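\documentclass[journal]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\tr}[1]{\mathrm{tr}\left\{#1\right\}}
\newcommand{\CP}{\mathcal{CP}^n}
\newcommand{\COP}{\mathcal{COP}^n}
\newcommand{\one}{\underline{1}}
\newcommand{\rz}{\pmb{z}}
\newcommand{\rs}{\pmb{s}}
\newcommand{\rmu}{\pmb{\mu}}
\newcommand{\hz}{\hat{\pmb{z}}}
\newcommand{\tz}{\tilde{\pmb{z}}}
\newcommand{\PS}{$\mathcal{P}_S$}
\newcommand{\PR}{$\mathcal{P}_R$}

\begin{document}

\title{A Short Proof of the Conic Reformulation of\\ Quadratic Bayesian Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit Bayesian persuasion with a finite state space, a receiver who minimizes mean-square error, and a sender with a state-dependent quadratic cost. Sayin and Ba\c{s}ar have shown that the sender's problem is equivalent to a completely positive program whose strong dual is a copositive program. We give a short and elementary proof of both statements. For the equivalence, we read a completely positive factorization as the joint distribution of a signal and two copies of the state. For the duality, we hold an optimal signaling rule fixed and differentiate its cost with respect to the prior. The proof needs no splitting lemma, no conic duality theorem, and no separating hyperplane. It also gives an optimal dual solution in closed form.
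\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} agent who controls what another agent observes can influence her decisions, even when she knows how the observations are generated. Kamenica and Gentzkow \cite{KG} have formalized this as Bayesian persuasion, and have described the sender's optimal value through distributions of posterior beliefs that average to the prior. In estimation and control, the receiver typically reports a conditional mean and the sender's cost is quadratic. Deception and privacy problems are both of this type.

In \cite{SB}, Sayin and Ba\c{s}ar have addressed this setting for an arbitrary prior with finite support. Their main result \cite[Proposition~1, Corollary~1, and Proposition~2]{SB} has two parts. First, the second-moment matrices of the posterior belief that the sender can induce are exactly the completely positive matrices whose row sums equal the prior. The sender therefore faces a linear problem over a convex cone. Second, there is no gap between this problem and its copositive dual.

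Both parts have close relatives. In \cite{DS}, Doval and Smolin have obtained the same class of matrices in a study of welfare, where they connect it with Markov matrices of higher-order beliefs. In \cite{DK}, Dworczak and Kolotilin have developed duality for general persuasion problems. They identify optimal dual variables with supergradients of the value at the prior, and they express these variables through tangent planes when the objective is differentiable. It is also well known that a completely positive matrix of total mass one is the law of a conditionally independent and identically distributed (i.i.d.) pair; see, e.g., \cite{SOP} and, recently, \cite{FL}.

Our goal here is a simpler proof of the full result of \cite{SB}. It rests on two observations.
\begin{itemize}
\item If $\Xi=\sum_i b_ib_i'$ is feasible, then the numbers $b_{i,j}b_{i,l}$ already form a probability distribution. Its marginals display the matrix, the prior, and the signaling rule.
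\item An optimal rule cannot be improved by adding one rarely used signal. To first order, this says that the gradient of its cost with respect to the prior is dual feasible. Euler's identity then closes the duality gap.
\end{itemize}
The first observation applies the known probabilistic meaning of complete positivity. The second is an envelope argument, and the dual solution it produces is a finite-state form of the tangent-plane prices of \cite{DK}. Our contribution is the resulting proof, in which that dual solution is constructed and verified without any prior duality or existence theorem for the dual.

Section~\ref{sec:problem} describes the model, and Section~\ref{sec:main} states the result. Section~\ref{sec:others} compares our argument with the existing ones. Section~\ref{sec:example} solves an example exactly, and Section~\ref{sec:conclusion} concludes. Two appendices contain the complete proofs.

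{\em Notation.} Bold letters are random. A prime denotes transposition, $\circ$ is the entrywise product, $\one$ is the all-ones vector, and $e_j$ is the $j$th unit vector. The cone $\CP$ of completely positive matrices consists of the finite sums $\sum_i b_ib_i'$ with $b_i\in\R^n_+$, and $b_{i,j}$ is the $j$th entry of $b_i$. The cone $\COP$ of copositive matrices consists of all $S\in\R^{n\times n}$ with $b'Sb\ge0$ for every $b\in\R^n_+$. Interior points of $\CP$ are taken in the space $\mathbb{S}^n$ of symmetric matrices.

\section{Problem Formulation}\label{sec:problem}

The state $\rz$ takes the values $z_1,\ldots,z_n\in\R^m$ with positive probabilities $p_1,\ldots,p_n$, collected in the vector $p$. The sender (\PS) commits to a signaling rule $\pi$, which consists of a measurable signal space and a distribution $\pi(\cdot|z_j)$ on it for each state. Let $\Pi$ be the set of all such rules.

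The receiver (\PR) knows $\pi$, observes the signal $\rs$, and chooses an estimate $\hz\in\R^m$ to minimize $\E{\|\rz-\hz\|^2}$. Her best response is $\hz=\E{\rz|\rs}$. Anticipating it, \PS{} minimizes
\begin{equation}\label{eq:cost}
\E{\begin{bmatrix}\rz\\ \hz\end{bmatrix}'
\begin{bmatrix}Q_{zz}&Q_{z\hat z}\\ Q_{\hat zz}&Q_{\hat z\hat z}\end{bmatrix}
\begin{bmatrix}\rz\\ \hz\end{bmatrix}}
\end{equation}
over $\Pi$. The four $m\times m$ weight matrices are arbitrary. In particular, we assume neither symmetry nor definiteness.

\section{Main Result}\label{sec:main}

We first write the cost as a linear function of one matrix. We then describe the range of that matrix and turn to the dual problem.

\subsection{The Sender's Objective}

Let $\rmu\in\R^n_+$ be the posterior belief, $\rmu_j:=\prob{\rz=z_j|\rs}$, and let $Z:=[z_1\ \cdots\ z_n]$, so that $\hz=Z\rmu$. Define
\[
V:=Q_{z\hat z}+Q_{\hat zz}+Q_{\hat z\hat z},\quad
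\bar V:=Z'VZ,\quad \Xi_\pi:=\E{\rmu\rmu'}.
\]
Conditioning on $\rs$ replaces $\rz$ by $\hz$ in the cross terms of \eqref{eq:cost}. Hence \eqref{eq:cost} is the constant $\E{\rz'Q_{zz}\rz}$ plus
\begin{equation}\label{eq:J}
J(\pi):=\E{\hz'V\hz}=\E{\rmu'\bar V\rmu}=\tr{\Xi_\pi\bar V}.
\end{equation}

\subsection{The Completely Positive Program}

\begin{proposition}\label{prop:main}
The matrices $\Xi_\pi$, $\pi\in\Pi$, are exactly the elements of
\[
\mathcal{F}:=\{\Xi\in\CP:\ \Xi\one=p\}.
\]
If $\Xi=\sum_{i=1}^k b_ib_i'\in\mathcal{F}$ with $b_i\in\R^n_+$, then
\begin{equation}\label{eq:rule}
\pi(s_i|z_j)=\frac{(b_i'\one)\,b_{i,j}}{p_j}
\end{equation}
is a signaling rule on $\{s_1,\ldots,s_k\}$ with $\Xi_\pi=\Xi$.
\end{proposition}

\begin{corollary}\label{cor:main}
The minimum of $J$ over $\Pi$ equals
\begin{equation}\label{eq:P}\tag{P}
\min_{\Xi\in\CP}\ \tr{\Xi\bar V}\quad\mathrm{s.t.}\quad\Xi\one=p.
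\end{equation}
Both minima are attained. Applying \eqref{eq:rule} to any factorization of a solution of \eqref{eq:P} gives an optimal rule with finitely many signals.
\end{corollary}

\begin{proof}
Both statements are proved in Appendix~\ref{app:main}.
\end{proof}

\subsection{The Copositive Dual}

\begin{proposition}\label{prop:dual}
Problem \eqref{eq:P} has a feasible point in the interior of $\CP$, and its dual is
\begin{equation}\label{eq:D}\tag{D}
\max_{y\in\R^n,\;S\in\COP}\ p'y\quad\mathrm{s.t.}\quad\one y'+S=\bar V.
\end{equation}
The two problems have the same finite value. Moreover, any optimal rule with finitely many signals gives a solution of \eqref{eq:D} through
\begin{equation}\label{eq:y}
y_j=z_j'Vz_j-\E{(\rz-\hz)'V(\rz-\hz)\mid\rz=z_j}.
\end{equation}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:dual}.
\end{proof}

\begin{remark}
Problem \eqref{eq:D} is written as in \cite{SB}, and $S$ must not be required to be symmetric in it. For symmetric $\bar V$, that requirement would force all entries of $y$ to be equal, which creates a gap in the example of Section~\ref{sec:example}. In terms of symmetric matrices, the constraint says that the symmetric part of $\bar V-\one y'$ is copositive.
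\end{remark}

\section{Other Proofs of the Equivalence}\label{sec:others}

We compare our proof with the original one and with the shortest alternative known to us. All three use compactness to obtain a primal minimizer.

\subsection{Matching Factors and Conic Duality}

The proof in \cite{SB} factors $\Xi_\pi$ using square roots of the signal probabilities. It solves a nonlinear equation that matches this factor to a given one, and then checks that the solution is a stochastic kernel. For duality, it invokes the strong duality theorem for cone programs, whose hypothesis is verified through a characterization of the interior of $\CP$.

In Appendix~\ref{app:main} there is no equation to solve. The rule \eqref{eq:rule} arises as a conditional distribution, so it is automatically a stochastic kernel. Appendix~\ref{app:dual} uses neither of the two outside theorems. We exhibit an interior point only because it is part of the statement in \cite{SB}.

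\subsection{Splitting the Prior and Supporting the Value}

A shorter route uses the belief-based approach of \cite{KG,DS,DK}. One normalizes the factors to beliefs $b_i/(b_i'\one)$ with weights $(b_i'\one)^2$, and checks that the weights sum to one and that the beliefs average to $p$. The splitting lemma then supplies a rule with these posteriors. For duality, one considers the optimal value as a function of the prior, shows that it is convex, and takes a supporting hyperplane at $p$.

Our proof of the equivalence skips both the normalization and the splitting lemma. This is a modest saving, since that half was already short. The larger saving is in the duality. We do not use the optimal value at any other prior, its convexity, or the existence of a supporting hyperplane. We differentiate one explicit rational function, and its gradient is the dual solution.

\section{Illustrative Example}\label{sec:example}

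We take the privacy version of Scenario~II in \cite{SB}. The states are $(-1,1)$, $(-1,-1)$, $(1,1)$, $(1,-1)$, the prior is $p=[0.1\ \ 0.2\ \ 0.4\ \ 0.3]'$, and $V=\mathrm{diag}\{-1,1\}$. Thus \PS{} wants to convey the first coordinate and conceal the second. For $b=[\alpha\ \beta\ \gamma\ \delta]'$ we have $b'\bar Vb=4(\alpha-\delta)(\gamma-\beta)$.

The factors $[0.1\ \ 0.2\ \ 0\ \ 0]'/\sqrt{0.3}$ and $[0\ \ 0\ \ 0.4\ \ 0.3]'/\sqrt{0.7}$ give an element of $\mathcal{F}$, and \eqref{eq:rule} is the rule that reveals only the first coordinate. The two estimates are $(-1,-1/3)$ and $(1,1/7)$, so $J=-20/21$. Formula \eqref{eq:y} gives
\[
y=-\begin{bmatrix}\frac{16}{9}&\frac49&\frac{36}{49}&\frac{64}{49}\end{bmatrix}',
\qquad p'y=-\tfrac{20}{21}.
\]
This vector is dual feasible, because
\[
b'(\bar V-\one y')b=\tfrac19(4\alpha-2\beta)^2+\tfrac1{49}(6\gamma-8\delta)^2+\rho,
\]
where $\rho$ is a combination of $\alpha\gamma,\alpha\delta,\beta\gamma,\beta\delta$ with positive coefficients. The optimal value is therefore exactly $-20/21\approx-0.9524$.\footnote{The arXiv version of \cite{SB} lists the numerical value $-0.9583$ for this instance.}

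If $y$ had to be a multiple of $\one$, feasibility at $b=[\frac12\ \frac12\ 0\ 0]'$ would force $p'y\le-1$. This is the gap mentioned in the remark after Proposition~\ref{prop:dual}.

\section{Concluding Remarks}\label{sec:conclusion}

We have derived the completely positive reformulation of \cite{SB} from one joint distribution, and its strong duality from one perturbation of an optimal rule. The argument covers arbitrary signal spaces and arbitrary weight matrices. It also shows that the dual variable of a state is determined by the receiver's $V$-weighted estimation error in that state. A natural next question is whether a similar construction gives explicit dual solutions when the signal passes through a noisy channel.

\appendices

\section{Proofs of Proposition~\ref{prop:main} and Corollary~\ref{cor:main}}\label{app:main}

We recall why the convex cone $\CP$ is closed (cf.~\cite{BSM}). Carath\'eodory's theorem \cite[Section~17]{Roc} states that a nonnegative combination of vectors in a $d$-dimensional space is a nonnegative combination of at most $d$ of them. So every $\Xi\in\CP$ equals $BB'$ for some $B\in\R_+^{n\times d}$, where $d=\dim\mathbb{S}^n$. The squared entries of $B$ sum to $\tr{\Xi}$. Hence, along a convergent sequence in $\CP$, the factors have a convergent subsequence, and its limit factors the limiting matrix.

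{\bf Part $i)$ From a rule to a matrix.} The matrix $\Xi_\pi$ is the mean of the bounded random matrix $\rmu\rmu'$, which takes values in the closed convex set $\CP$. Thus $\Xi_\pi\in\CP$. Also $\Xi_\pi\one=\E{\rmu}=p$.

{\bf Part $ii)$ From a matrix to a rule.} Given $\Xi=\sum_i b_ib_i'\in\mathcal{F}$, define a random triple by
\begin{equation}\label{eq:table}
\prob{\rs=s_i,\ \rz=z_j,\ \tz=z_l}:=b_{i,j}\,b_{i,l}.
\end{equation}
Summing over $i$ gives $\Xi[j,l]$, and summing further over $l$ gives $p_j$. So \eqref{eq:table} is a probability distribution under which $\rz$ has law $p$. The conditional law of $\rs$ given $\rz$ is therefore a signaling rule $\pi$, and summing \eqref{eq:table} over $l$ shows that it is \eqref{eq:rule}.

By the product form of \eqref{eq:table}, $\rz$ and $\tz$ are i.i.d.\ given $\rs$. Their common conditional law is the posterior $\rmu$, so
\[
\Xi[j,l]=\prob{\rz=z_j,\ \tz=z_l}=\E{\rmu_j\rmu_l}=\Xi_\pi[j,l].
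\]
This proves Proposition~\ref{prop:main}.

The set $\mathcal{F}$ is closed and contains $pp'$. It is bounded, because the entries of its elements are nonnegative and sum to one. So \eqref{eq:P} has a solution, and Corollary~\ref{cor:main} follows from \eqref{eq:J} and Proposition~\ref{prop:main}.\hfill$\square$

\section{Proof of Proposition~\ref{prop:dual}}\label{app:dual}

{\bf Part $i)$ The dual and weak duality.} For $\Xi=\sum_i b_ib_i'$, the Lagrangian of \eqref{eq:P} is
\[
\tr{\Xi\bar V}+y'(p-\Xi\one)=p'y+\sum_i b_i'(\bar V-\one y')b_i .
\]
Its infimum over $\CP$ is $p'y$ if $\bar V-\one y'\in\COP$, and $-\infty$ otherwise. So the dual is \eqref{eq:D}, and its value is at most that of \eqref{eq:P}.

{\bf Part $ii)$ No gap.} By Corollary~\ref{cor:main}, there is an optimal rule with finitely many signals. Fix any such rule $\pi$, discard its unused signals, and let $\pi_i\neq0$ be the vector with entries $\pi(s_i|z_j)$.

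Suppose that a signal occurs jointly with the states with probabilities $q\in\R^n_+\setminus\{0\}$. It then has probability $\one'q$ and posterior $q/\one'q$, so it contributes $f(q):=q'\bar Vq/\one'q$ to \eqref{eq:J}. Define
\[
g(r):=\sum_i f(r\circ\pi_i),\qquad y:=\nabla g(p).
\]
The function $g$ is smooth on the open positive orthant and homogeneous of degree one, and $g(p)=J(\pi)$. Euler's identity gives
\begin{equation}\label{eq:euler}
p'y=J(\pi).
\end{equation}

Take $b\in\R^n_+$ with $\one'b=1$, and $0<t<\min_jp_j$. In state $z_j$, let \PS{} send a new signal with probability $tb_j/p_j$ and follow $\pi$ otherwise. The new signal has joint probabilities $tb$, and $s_i$ has joint probabilities $(p-tb)\circ\pi_i$. Since $\pi$ is optimal,
\[
t\,b'\bar Vb+g(p-tb)\ \ge\ g(p).
\]
Subtract $g(p)$, divide by $t$, and let $t\downarrow0$ to get $b'\bar Vb\ge y'b$. This is $b'(\bar V-\one y')b\ge0$, and by scaling it holds on all of $\R^n_+$. So $y$ is feasible for \eqref{eq:D}. By \eqref{eq:euler} and Part~$i)$, it is optimal and there is no gap.

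{\bf Part $iii)$ The remaining assertions.} With $\hat z=Zq/\one'q$, the quotient rule gives
\begin{align*}
\partial_jf(q)&=z_j'V\hat z+\hat z'Vz_j-\hat z'V\hat z\\
&=z_j'Vz_j-(z_j-\hat z)'V(z_j-\hat z).
\end{align*}
Substituting this into $y_j=\sum_i\pi(s_i|z_j)\,\partial_jf(p\circ\pi_i)$ yields \eqref{eq:y}.

For the interior point we use the usual decomposition of a diagonally dominant matrix (cf.~\cite{BSM}). For $0<\epsilon<\min_jp_j/(2n)$, the matrix
\[
\epsilon\sum_{j<l}(e_j+e_l)(e_j+e_l)'+\sum_j\bigl(p_j-2(n-1)\epsilon\bigr)e_je_j'
\]
has row sums $p$. The rank-one matrices in this sum lie in $\CP$ and form a basis of $\mathbb{S}^n$. All the coefficients are positive, so the sum is an interior point of $\CP$.\hfill$\square$

\begin{thebibliography}{9}

\bibitem{KG}
E.~Kamenica and M.~Gentzkow, ``Bayesian persuasion,'' \emph{American Economic Review}, vol.~101, pp.~2590--2615, 2011.

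\bibitem{SB}
M.~O. Sayin and T.~Ba\c{s}ar, ``Bayesian persuasion with state-dependent quadratic cost measures,'' arXiv:1907.09070, 2019.

\bibitem{DS}
L.~Doval and A.~Smolin, ``Persuasion and welfare,'' \emph{Journal of Political Economy}, vol.~132, 2024. arXiv:2109.03061.

\bibitem{DK}
P.~Dworczak and A.~Kolotilin, ``The persuasion duality,'' \emph{Theoretical Economics}, vol.~19, pp.~1701--1755, 2024.

\bibitem{SOP}
N.~D. Stein, A.~Ozdaglar, and P.~A. Parrilo, ``Exchangeable equilibria, Part I: Symmetric bimatrix games,'' arXiv:1307.3586, 2013.

\bibitem{FL}
D.~Fudenberg and G.~Lanzani, ``Forecasts and conditionally i.i.d.\ models,'' working paper, March 2026.

\bibitem{BSM}
A.~Berman and N.~Shaked-Monderer, \emph{Completely Positive Matrices}. World Scientific, 2003.

\bibitem{Roc}
R.~T. Rockafellar, \emph{Convex Analysis}. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
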